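# Identifying feedback networks from a Gaussian equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can a causal graph with feedback loops be recovered from a single Gaussian equilibrium distribution? We answer this for all directed graphs without two-cycles, in two standard models. For continuous Lyapunov models we determine all equivalence classes of graphs, which were known only for acyclic graphs. For linear structural equation models with equal error variances we prove that the graph and its weights are generically identifiable. The starting point is the trace argument that Dettling, Homs, Améndola, Drton and Hansen used to identify the weights of a *known* graph.

## 1. The problem and the results

Graphs are directed, have no loops, and have a vertex set $V$ of size $p$. A graph is *simple* if it has no two-cycle; longer cycles are allowed. Let $\mathbb R^G$ be the space of real $V\times V$ matrices $M$ with arbitrary diagonal and with $M_{vu}=0$ for $u\ne v$ unless $u\to v$ in $G$.

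### 1.1 Lyapunov models

The *Lyapunov model* of $G$ [9, 10] is
$$\mathcal M(G)=\{\Sigma\succ0:\ M\Sigma+\Sigma M^\top=-C\text{ for some }M\in\mathbb R^G\}.$$
It consists of the stationary covariances of Ornstein–Uhlenbeck processes whose drift $M$ is supported on $G$. Here $C$ is a fixed positive definite diagonal matrix. Rescaling coordinates, we take $C=2I$. Write $G\sim H$ if $\mathcal M(G)=\mathcal M(H)$.

**Previous results.** Dettling et al. [1] proved that $\Sigma$ determines $M$ when $G$ is known and simple. They did not compare different graphs.

The best result on that question is due to Améndola, Boege, Hollering and Misra [2]. Two *acyclic* graphs are equivalent if and only if they have the same skeleton and equivalent induced four-vertex subgraphs. Equivalently, they are connected by reversals of "super-covered" edges.

Later work allowing cycles assumes a known graph [5, 6], non-Gaussian noise [7], or interventions [8]. To my knowledge, the equivalence problem for simple cyclic graphs has remained open.

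**Definition.** A nonempty set $B\subseteq V$ is a *block* of a simple graph $G$ if its vertices are pairwise adjacent and $V\setminus B$ splits into possibly empty sets $A,D,O$ such that:

- $u\to v$ for every $(u,v)$ in $A\times B$, $A\times D$ or $B\times D$;
- every edge with exactly one end in $O$ goes from $O$ to $D$.

**Theorem A.** For simple graphs $G,H$ the following are equivalent.

1. $G\sim H$.
2. $G$ and $H$ have the same skeleton, and every strongly connected component of $G\cup H$ containing an edge that they orient differently is a block of $G$.
3. $H$ is obtained from $G$ by reorienting edges inside pairwise disjoint blocks.

In an acyclic graph, the two-vertex blocks are the super-covered edges of [2].

**Corollary.** Within the class of simple graphs:

(a) Equivalence is decidable in time $O(p^3)$. Equivalent graphs are connected by single edge reversals that preserve the model.

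(b) The maximal blocks of $G$ are disjoint, and the class of $G$ has $\prod_B2^{\binom{|B|}2}$ members, where $B$ runs over the maximal blocks.

(c) A strongly connected graph that is not a tournament is equivalent only to itself.

(d) If $H\not\sim G$ and $H$ has at most as many edges as $G$, then almost every stable $M\in\mathbb R^G$ has its covariance outside $\mathcal M(H)$.

(e) For every $p\ge5$ there are inequivalent graphs on $p$ vertices whose induced subgraphs on every proper vertex subset are equivalent.

By (e), the four-vertex criterion of [2] fails under feedback, and no constant can replace four.

### 1.2 Structural equations with equal error variances

Now let $Y=\Lambda Y+\xi$, where $\xi\sim N(0,\omega I)$ and $I-\Lambda$ is invertible. The matrix $\Lambda$ lies in $\mathbb R^G_0$, the subspace of $\mathbb R^G$ with zero diagonal. The precision matrix of $Y$ is $\omega^{-1}(I-\Lambda)^\top(I-\Lambda)$.

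**Previous results.** Peters and Bühlmann [3] proved that acyclic graphs are identifiable in this model. Drton, Hollering and Wu [4] studied whether simple cyclic graphs are *generically identifiable*. This means that the intersection of two different graphs' models has smaller dimension than the larger model. They obtained sufficient conditions, covering for example non-complete graphs with different out-degree sequences, and left the general case open.

**Theorem B.** Let $G$ be simple. Suppose $(\Lambda,\omega)$, with $\Lambda\in\mathbb R_0^G$, gives the same distribution as $(\Lambda',\omega')$, where $\Lambda'$ has zero diagonal. Then $(\Lambda',\omega')=(\Lambda,\omega)$ in each of the following cases.

(a) $\Lambda$ avoids a certain proper algebraic subset of $\mathbb R^G_0$, and $\Lambda'$ has at most $|E(G)|$ nonzero entries. The support of $\Lambda'$ may contain two-cycles.

(b) $\Lambda$ avoids a certain null set of $\mathbb R^G_0$ and $\|\Lambda\|<\delta$, where $\delta=\delta(p)>0$. The matrix $\Lambda'$ has simple support of any size, and spectral radius less than $1$.

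The exceptional sets depend only on $G$. By (a), **all simple graphs are generically identifiable** in the sense of [4], and so are their weights.

## 2. The trace argument

The following lemma is the key idea of [1]. Part (a) goes back to [11].

**Lemma 1.** Let $S\succ0$.

(a) $\Delta S+S\Delta^\top=0$ if and only if $\Delta=KS^{-1}$ with $K$ skew-symmetric, if and only if $\Delta=SK'$ with $K'$ skew-symmetric.

(b) If such a $\Delta$ satisfies $\Delta_{uv}\Delta_{vu}=0$ for all $u\ne v$, then $\Delta=0$.

(c) For a tournament $T$, we have $\mathbb R^{V\times V}=\mathbb R^T\oplus\{KS^{-1}:K^\top=-K\}$.

*Proof.* For (a), take $K=\Delta S$ and $K'=S^{-1}KS^{-1}$. For (b), the matrix $Z=S^{-1/2}\Delta S^{1/2}$ is skew-symmetric, so
$$0\le\sum_u\Delta_{uu}^2=\operatorname{tr}\Delta^2=\operatorname{tr}Z^2=-\|Z\|_F^2.$$
Part (c) follows by counting dimensions. ∎

Thus every $\Sigma\succ0$ has a unique drift in $\mathbb R^T$. This drift is a rational function of $\Sigma$ with no poles on the positive definite cone. For $G\subseteq T$, it lies in $\mathbb R^G$ exactly when $\Sigma\in\mathcal M(G)$.

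By Lyapunov's theorem, every drift of a positive definite $\Sigma$ is stable. Conversely, a stable $M$ has the covariance
$$\Sigma(M)=2\int_0^\infty e^{tM}e^{tM^\top}dt,\tag{1}$$
which is rational in $M$.

We use Lemma 1 in two ways. Part (c) constructs equivalences. Part (b), applied to the difference of the drifts for two equivalent graphs, shows that this difference must use a two-cycle of their union. We then follow the associated skew-symmetric matrix outward from that two-cycle.

## 3. Reorienting blocks

In Theorem A, the implication 2 ⇒ 3 is immediate. We prove 3 ⇒ 1.

Suppose first that $H$ differs from $G$ only inside one block $B$, and put $U=A\cup B$. Let $M\in\mathbb R^G$ be stable and $\Sigma=\Sigma(M)$. No edge enters $U$ or $O$ from outside, so (1) gives $\Sigma_{OU}=0$.

Put $P=(\Sigma_{UU})^{-1}$. By Lemma 1(c), there is a skew-symmetric $B\times B$ matrix $K$ with
$$M_{BB}+KP_{BB}\in\mathbb R^{H[B]}.$$
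Pad $K$ with zeros to size $U\times U$. Then pad $PKP$ with zeros to a skew-symmetric $V\times V$ matrix $K'$, and set $\Delta=\Sigma K'$.

The columns of $\Delta$ outside $U$ vanish, $\Delta_{OU}=0$, and $\Delta_{UU}=KP$. Hence $\Delta$ is supported on the positions $B\times B$, $B\times A$ and $D\times U$. All positions of the last two kinds correspond to edges of $H$. Therefore $M+\Delta\in\mathbb R^H$, and it has covariance $\Sigma$ by Lemma 1(a). Since $B$ is also a block of $H$, symmetry gives $G\sim H$.

Now let $B,B'$ be disjoint blocks. A vertex of $B'$ has the same relation (parent, child or non-neighbour) to every vertex of $B$. So $B$ lies within one of the sets $A',D',O'$ belonging to $B'$. Hence $B'$ remains a block after $B$ is reoriented, and we can treat the blocks one at a time. ∎

## 4. There are no other equivalences

We prove 1 ⇒ 2. Throughout this section, $G\sim H$ and $F=G\cup H$. Parents, children, ancestors and descendants refer to $F$.

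A pair $e=\{i,j\}$ is *reversed* if it forms a two-cycle in $F$. Write $N[e]$ for $e$ together with its neighbours, and put
$$\Sigma_{ab\cdot\pi}=\Sigma_{ab}-\Sigma_{a\pi}\Sigma_{\pi\pi}^{-1}\Sigma_{\pi b}.$$

### 4.1 Small subgraphs

Lemma 2 follows the induced-subgraph approach of [2]. We include a proof.

**Lemma 2.**

(a) $G[U]\sim H[U]$ for all $U\subseteq V$. In particular, $G$ and $H$ have the same skeleton.

(b) Consider the model of an oriented path $a-c-b$. The function $\Sigma_{ab\cdot c}$ does not vanish identically on it, and $\Sigma_{ab}$ does so only if $a\to c\leftarrow b$.

(c) If $\{i,j\}$ is reversed, every other vertex is adjacent to both or neither of $i,j$.

*Proof.* (a) If $\Sigma\in\mathcal M(G[U])$, then $\Sigma\oplus I\in\mathcal M(G)=\mathcal M(H)$. The $U\times U$ part of its Lyapunov equation shows that $\Sigma\in\mathcal M(H[U])$. The converse is symmetric. Taking $|U|=2$ gives the statement on skeletons.

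(b), (c) For an oriented path, let $\alpha,\beta\in\{0,1\}$ indicate the edges $c\to a$ and $c\to b$. Consider an analytic curve of drifts $M(\varepsilon)$ on the path with two properties:

- $M(0)$ is diagonal with $(M_{aa},M_{bb},M_{cc})=(-1,-2,-3)$;
- $\Sigma_{ac}$ and $\Sigma_{bc}$ have simple zeros at $\varepsilon=0$.

Giving both edges weight $\varepsilon$ produces such a curve. Two entries of the Lyapunov equation read
$$(M_{aa}+M_{bb})\Sigma_{ab}+M_{ac}\Sigma_{bc}+M_{bc}\Sigma_{ac}=0,$$
$$(M_{aa}+M_{cc})\Sigma_{ac}+M_{ac}\Sigma_{cc}+M_{ca}\Sigma_{aa}+M_{cb}\Sigma_{ab}=0.$$
The second gives $M_{ac}\Sigma_{cc}=4\alpha\Sigma_{ac}+O(\varepsilon^2)$. Likewise $M_{bc}\Sigma_{cc}=5\beta\Sigma_{bc}+O(\varepsilon^2)$. The first then gives
$$\frac{\Sigma_{ab}\Sigma_{cc}}{\Sigma_{ac}\Sigma_{bc}}\longrightarrow\frac{4\alpha+5\beta}{3}.$$
This limit is never $1$, and it is $0$ only if $\alpha=\beta=0$. This proves (b).

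For an equivalent orientation, the drifts of the same covariances form another curve with the two properties. The limit determines $(\alpha,\beta)$, so the orientations agree. By (a), no induced three-vertex path contains a reversed pair, which is (c). ∎

### 4.2 Graphs differing in one edge

**Lemma 3.** Suppose $e=\{i,j\}$ is the only reversed pair. For every $\Sigma\in\mathcal M(G)$ there is $\Delta\in\mathbb R^F$ with $\Delta\Sigma+\Sigma\Delta^\top=0$ and $\Delta_{ij}\Delta_{ji}\ne0$.

*Proof.* If the $G$-drift of $\Sigma$ has nonzero weight on $e$, it differs from the $H$-drift. Their normalized difference is a solution of norm one. Such covariances are dense in $\mathcal M(G)$, so compactness gives a nonzero solution for every $\Sigma\in\mathcal M(G)$. Lemma 1(b) forces $\Delta_{ij}\Delta_{ji}\neq0$. ∎

**Lemma 4.** Suppose $\{i,j\}$ is the only reversed pair, and $b\ne i$ is not adjacent to $i$. Let $\pi=\operatorname{pa}(i)\setminus\{j\}$. Then $\Sigma_{jb\cdot\pi}=0$ for all $\Sigma\in\mathcal M(G-i)$.

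*Proof.* Extend $\Sigma$ by $\Sigma_{ii}=1$ and $\Sigma_{iv}=0$ for $v\ne i$, and take $\Delta$ from Lemma 3. For $v\in\pi\cup\{b\}$ we have $\Delta_{vi}=0$. So the $(i,v)$ entry of the equation is
$$\Delta_{ij}\Sigma_{jv}+\Delta_{i\pi}\Sigma_{\pi v}=0.$$
Eliminating $\Delta_{i\pi}$ gives $\Delta_{ij}\Sigma_{jb\cdot\pi}=0$. ∎

**Lemma 5.** Suppose $e=\{i,j\}$ is the only reversed pair. Let $X$ be any symmetric matrix with zero diagonal that is supported on the skeleton. For small $\varepsilon>0$ there are

- a symmetric matrix $R=I+\varepsilon X+O(\varepsilon^2)$ with unit diagonal, and
- a skew-symmetric matrix $K$ with $K_{ij}=1$ and $K_{uv}=O(\varepsilon)$ for $\{u,v\}\neq e$,

such that, whenever $v\notin\operatorname{pa}(u)\cup\{u\}$,
$$K_{uv}=-\sum_{w\ne u,v}K_{uw}R_{wv},\tag{2}$$
$$K_{uv}=\sum_{w\in\operatorname{pa}(u)}K_{wu}\big(\varepsilon X_{wv}+O(\varepsilon^2)\big).\tag{3}$$
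The same statement holds with all edges of $F$ turned around.

*Proof.* Choose $N\in\mathbb R^G$ with $N+N^\top=-2X$. Then
$$\Sigma=\Sigma(-I+\varepsilon N)=I-\varepsilon X+O(\varepsilon^2).$$
Write $\Sigma^{-1}=ERE$, with $E$ positive diagonal and $R$ of unit diagonal. Lemmas 3 and 1(a) give a nonzero $\Delta=K_0\Sigma^{-1}\in\mathbb R^F$ with $K_0$ skew-symmetric. For $K=EK_0E$ we have $KR=E\Delta E^{-1}\in\mathbb R^F$, which is (2).

Every pair other than $e$ satisfies (2) in at least one order. Its entry is therefore $O(\varepsilon)$ times the largest entry of $K$. So the largest entry is at $e$, and we normalize $K_{ij}=1$.

For fixed $u$, the equations (2) form a linear system for the entries $K_{uv}$ with $v\notin\operatorname{pa}(u)\cup\{u\}$. Its matrix is $I+O(\varepsilon)$, and solving it gives (3).

For the last statement, replace $N$ by $-N$, write $\Sigma=ERE$, and use $\Delta^\top=-K'\Sigma$ from Lemma 1(a). ∎

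### 4.3 Four vertices

From now on there may be many reversed pairs. We apply Lemmas 4 and 5 to induced subgraphs, as Lemma 2(a) permits.

**Lemma 6.** Let $e=\{i,j\}$ be reversed. Suppose $c\in N[e]$ is adjacent to $b\notin N[e]$. Then $i\to c$, $j\to c$ and $b\to c$, and none of these edges is reversed. Consequently, all descendants of $e$ lie in $N[e]$.

*Proof.* Restrict to $\{i,j,c,b\}$. By Lemma 2(c), $c$ is adjacent to both $i$ and $j$, and only $e$ is reversed. Deleting $i$ leaves the path $j-c-b$.

If $c\to i$, Lemma 4 gives $\Sigma_{jb\cdot c}\equiv0$ on the model of this path, contrary to Lemma 2(b). So $i\to c$. Lemma 4 now gives $\Sigma_{jb}\equiv0$, whence $j\to c\leftarrow b$. In particular, no edge of $F$ leaves $N[e]$. ∎

**Lemma 7.** Let $e=\{i,j\}$ be reversed, and let $a,b\in N[e]$ be distinct and non-adjacent. The four edges between $e$ and $\{a,b\}$ are not reversed. Either all four point into $e$, or all four point out of $e$.

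*Proof.* Restrict to $\{i,j,a,b\}$. By Lemma 2(c), only $e$ is reversed, so Lemma 5 applies. For $x\in\{a,b\}$, formula (3) gives
$$K_{ix}=-\varepsilon X_{jx}+O(\varepsilon^2)\ \text{ if }i\to x,\qquad K_{jx}=\varepsilon X_{ix}+O(\varepsilon^2)\ \text{ if }j\to x.$$
Apply (3) to $K_{ab}$ and $K_{ba}$. With brackets denoting indicators, the terms of order $\varepsilon^2$ in $K_{ab}+K_{ba}=0$ give
$$([j\to b]-[i\to a])X_{ja}X_{ib}+([j\to a]-[i\to b])X_{ia}X_{jb}=0.$$
Since $X$ is arbitrary, both coefficients vanish. Up to exchanging $a$ and $b$, it remains to exclude the orientation $i\to a\to j\to b\to i$.

In that case (3) gives
$$K_{aj}=-\varepsilon^2X_{ja}X_{ij}+O(\varepsilon^3),\qquad K_{bi}=\varepsilon^2X_{ib}X_{ij}+O(\varepsilon^3).$$
Since $R_{ab}=O(\varepsilon^2)$, equation (2) gives
$$K_{ia}=-R_{ja}+O(\varepsilon^4),\qquad K_{jb}=R_{ib}+O(\varepsilon^4).$$
Adding the equations (2) for $(a,b)$ and $(b,a)$, we obtain
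$$\begin{aligned}0&=K_{ia}R_{ib}+K_{jb}R_{ja}-K_{aj}R_{jb}-K_{bi}R_{ia}\\&=\varepsilon^3X_{ij}(X_{ja}X_{jb}-X_{ia}X_{ib})+O(\varepsilon^4).\end{aligned}$$
This fails for a suitable $X$. ∎

In the two cases of Lemma 7, we call $a,b$ *parents of $e$* and *children of $e$*, respectively.

### 4.4 Feedback along long paths

**Lemma 8.** Let $e,a,b$ be as in Lemma 7.

- If $a,b$ are parents of $e$, no directed path inside $N[e]$ leads from $e$ to $\{a,b\}$.
- If $a,b$ are children of $e$, no directed path inside $N[e]$ leads from $\{a,b\}$ to $e$.

*Proof.* We use only Lemmas 2(c), 5 and 7 on induced subgraphs. Their conclusions remain valid when $F$ is turned around, so it suffices to prove the first statement.

Among all counterexamples, choose $e=\{i,j\}$, $a$, $b$ and a path
$$i=v_0\to v_1\to\dots\to v_n=a$$
with $n$ minimal. Then $n\ge2$, and the path avoids $j$ and $b$. Restrict to $U=\{j,v_0,\dots,v_n,b\}$. Let $\ell(u)$ be the directed distance from $e$ to $u$ in $F[U]$, possibly infinite. By minimality, $\ell(v_k)=k$ and $\ell(b)\ge n$.

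*Step 1: $\{a,b\}$ is the only non-adjacent pair in $U$.* Another such pair avoids $e$ and contains some $v_k$ with $0<k<n$. Its members cannot be parents of $e$, by minimality. They cannot be children of $e$, because only $v_1$ has distance one. This contradicts Lemma 7.

*Step 2: $e$ is the only reversed pair in $U$.* By Step 1 and Lemma 2(c), another reversed pair $e'$ avoids $a$ and $b$. So it contains some $v_k$ with $0<k<n$, and $U\subseteq N[e']$. The vertices $a,b$ cannot be parents of $e'$, by minimality. They cannot be children of $e'$, because $v_{n-1}$ is the only parent of $a$ in $U$. This again contradicts Lemma 7.

*Step 3: orders of magnitude.* Put $v_{-1}=j$ and $v_{n+1}=b$. Apply Lemma 5 with $X$ equal to $1$ on the pairs $\{v_{k-1},v_{k+1}\}$, $0\le k\le n$, and $0$ elsewhere. We claim that
$$\ell(u)\ge r,\quad v\notin\operatorname{pa}(u)\cup\{u\}\quad\Longrightarrow\quad K_{uv}=O(\varepsilon^{r+1}).\tag{4}$$
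For $r=0$ this is part of Lemma 5. For $r\ge1$, each parent $w$ of $u$ has $\ell(w)\ge r-1$ and $u\notin\operatorname{pa}(w)$. Induction gives $K_{wu}=O(\varepsilon^r)$, and (3) proves the claim.

*Step 4: the leading term.* We show that
$$K_{v_kv_{k+1}}=-\varepsilon^{k+1}+O(\varepsilon^{k+2})\qquad(0\le k\le n).\tag{5}$$
For $k=0$, this follows from (3) and $K_{ji}=-1$.

Let $k\ge1$. By (4), $K_{wv_k}=O(\varepsilon^k)$ for every parent $w$ of $v_k$. So in (3), only parents with $X_{wv_{k+1}}\ne0$ matter up to an error $O(\varepsilon^{k+2})$. These are $v_{k-1}$ and possibly $v_{k+3}$. The latter has distance at least $k+2$ and is negligible by (4). Thus
$$K_{v_kv_{k+1}}=\varepsilon K_{v_{k-1}v_k}+O(\varepsilon^{k+2}),$$
which proves (5). In particular, $K_{ab}=-\varepsilon^{n+1}+O(\varepsilon^{n+2})$.

*Step 5: contradiction.* Every parent $w$ of $b$ has $\ell(w)\ge n-1$, so $K_{wb}=O(\varepsilon^n)$ by (4). The only vertex $w$ with $X_{wa}\neq0$ is $v_{n-2}$, which is not a parent of $b$. Hence (3) gives $K_{ba}=O(\varepsilon^{n+2})$. This contradicts $K_{ba}=-K_{ab}$. ∎

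**Lemma 9.** All ancestors of a reversed pair $e$ lie in $N[e]$.

*Proof.* Otherwise choose a reversed pair $e=\{i,j\}$, a vertex $b\notin N[e]$, and a path
$$b\to c_1\to\dots\to c_m\to i$$
with $m\ge1$ minimal over all such choices. Then every $c_k$ lies in $N[e]\setminus e$, and $c_m$ is the only one that is a parent of $i$. Let $U=\{b,c_1,\dots,c_m,i,j\}$.

Suppose $e'\ne e$ is a reversed pair in $U$. By Lemma 6, it avoids $b$. It therefore contains some $c_k$, so minimality gives $b\in N[e']$. By Lemma 2(c), both vertices of $e'$ are adjacent to $b$. They are thus among the $c_k$, and Lemma 6 shows that both are children of $b$.

Lemma 7 now shows that the non-adjacent vertices $b,i$ are parents of $e'$. But a directed path leads from $e'$ to $i$, and it stays in $N[e']$ by Lemma 6. This contradicts Lemma 8.

So only $e$ is reversed in $U$. Lemma 4 gives $\Sigma_{jb\cdot c_m}\equiv0$ on $\mathcal M(G[U]-i)$. By Lemma 6, this graph contains $j\to c_1$ as well as the path $b\to c_1\to\dots\to c_m$. Give these edges weight $1$, all other edges weight $0$, and the diagonal entries the value $-1$.

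Formula (1) gives $\Sigma_{jb}=0$, $\Sigma_{jc_m}>0$ and $\Sigma_{bc_m}>0$. Hence $\Sigma_{jb\cdot c_m}<0$, a contradiction. ∎

### 4.5 End of the proof of Theorem A

Let $e$ be reversed. Let $\mathrm{An}$ and $\mathrm{De}$ be its sets of ancestors and descendants, both including $e$. Lemmas 6 and 9 give $\mathrm{An}\cup\mathrm{De}=N[e]$. Put
$$B=\mathrm{An}\cap\mathrm{De},\quad A=\mathrm{An}\setminus B,\quad D=\mathrm{De}\setminus B,\quad O=V\setminus N[e].$$
Then $B$ is the strongly connected component of $F$ containing $e$.

Any distinct $a\in\mathrm{An}$ and $b\in\mathrm{De}$ are adjacent, since otherwise both alternatives of Lemma 7 would contradict Lemma 8. So $B$ is a clique, and all pairs in $A\times B$, $A\times D$ and $B\times D$ are adjacent. These edges point only in the required direction, because no edge leaves $\mathrm{De}$ or enters $\mathrm{An}$.

By Lemma 6, an edge between $O$ and $N[e]$ points away from $O$. Its head cannot lie in $\mathrm{An}$, so it lies in $D$. Thus $B$ is a block of $G$. ∎

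## 5. Proof of the Corollary

(a) Condition 2 requires at most $p$ block tests, each taking time $O(p^2)$. By condition 3, reversing the differing edges one at a time preserves the model.

(b) Let blocks $B_1,B_2$ share a vertex $x$. A vertex of $B_2\setminus B_1$ is adjacent to $x$, hence to all of $B_1$. So $B_1\cup B_2$ is a clique.

Split the remaining vertices into the parents $A$, children $D$ and non-neighbours $O$ of $x$. Then $A\subseteq A_1\cap A_2$, and likewise for $D$ and $O$. It follows that $B_1\cup B_2$ is a block. Maximal blocks are therefore disjoint, and Theorem A gives the count.

(c) For any block $B$, no edge enters $A\cup B$ or $A$ from outside. Strong connectivity forces $A\cup B=V$ and $A=\emptyset$. So a block exists only if the graph is a tournament.

(d) By Section 2, the condition $\Sigma(M)\in\mathcal M(H)$ is the vanishing of rational functions of $M$. It therefore holds either on a null set or for all stable $M\in\mathbb R^G$.

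In the second case, passing from the $G$-drift to the $H$-drift is a continuous injection from an open subset of $\mathbb R^G$ into $\mathbb R^H$. Since $\dim\mathbb R^H\le\dim\mathbb R^G$, invariance of domain shows that the dimensions agree and the image is open. The same dichotomy with $G,H$ exchanged then gives $G\sim H$.

(e) Put $n=p-3\ge2$. Take layers $V_0=\{i,j\}$, singletons $V_1,\dots,V_{n-1}$, and $V_n=\{a,b\}$. Include all edges from $V_k$ to $V_{k+1}$, and all edges from $V_l$ to $V_k$ for $l\ge k+2$. Add $i\to j$ to obtain $G$, or $j\to i$ to obtain $H$. Both graphs are strongly connected and $a,b$ are non-adjacent, so $G\not\sim H$ by (c).

Deleting $i$ or $j$ makes the graphs equal. Deleting $a$ or $b$ makes them tournaments. Deleting $V_k$, for $0<k<n$, makes $\bigcup_{l<k}V_l$ a block with $A=\bigcup_{l>k}V_l$. In each case the resulting graphs are equivalent, and Lemma 2(a) handles smaller subsets. ∎

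## 6. Proof of Theorem B

Put $L=\omega^{-1/2}(I-\Lambda)$, so that the precision matrix is $\psi(L)=L^\top L$. The differential of $\psi$ at $I$ is the Lyapunov operator $\Delta\mapsto\Delta+\Delta^\top$. It is injective on matrices supported on a simple graph.

The difficulty is that $\psi$ is quadratic, so a competing factor $L'$ may be far from $L$. In both parts we force it close to the identity.

### 6.1 Part (a)

We compare tangent spaces of two decompositions, an idea familiar from tensor identifiability [12]. Assume $G$ has $m\ge1$ edges, since the case $m=0$ is trivial. Fix one of the finitely many graphs $H$, not necessarily simple, with at most $m$ edges.

Let $\mathcal L_H$ be the space of *complex* matrices with the zero pattern of $\mathbb R^H$ and constant diagonal. Let
$$T_H(L)=\{X^\top L+L^\top X:X\in\mathcal L_H\},$$
and define $\mathcal L_G$ and $T_G$ likewise. The set
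$$\mathcal B=\{L\in\mathcal L_G:\ \psi(L')=\psi(L)\text{ for some }L'\in\mathcal L_H,\ L'\ne\pm L\}$$
is constructible and invariant under nonzero scaling. It suffices to show that $\mathcal B$ is not Zariski dense. It then lies in the zero set of a nonzero homogeneous polynomial, and such a polynomial cannot vanish on all of $I-\mathbb R_0^G$.

Suppose that $\mathcal B$ is dense.

*Step 1: tangent spaces.* The Zariski closures $\mathcal V_G$ and $\mathcal V_H$ of $\psi(\mathcal L_G)$ and $\psi(\mathcal L_H)$ are irreducible, and $\mathcal V_G\subseteq\mathcal V_H$. Injectivity of the differential at $I$ gives $\dim\mathcal V_G=m+1\ge\dim\mathcal V_H$. So the two varieties are equal.

Consider the $L\in\mathcal B$ for which $\dim T_G(L)=m+1$ and $\psi(L)$ is a smooth point of this variety. They form a dense constructible cone. For such an $L$, the tangent space at $\psi(L)$ is $T_G(L)$. Any partner $L'$ therefore satisfies
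$$T_H(L')\subseteq T_G(L).\tag{6}$$
This cone meets $I-\mathbb R^G_0$ in a dense set. So we can choose in it a sequence $L=I-\varepsilon N$ with $\varepsilon\downarrow0$, where each $N\in\mathbb R^G_0$ has all its edge weights in $[1,2]$. Choose partners $L'\ne\pm L$. Below, $\|\cdot\|$ denotes the largest absolute value of an entry.

*Step 2: $L'$ is close to $\pm I$.* A symmetric matrix $W$ annihilates $T_G(L)$ under the trace pairing exactly when
$$\operatorname{tr}(LW)=0,\qquad(LW)_{vu}=0\ \text{ for all }u\to v\text{ in }G.$$
At $L=I$ these linear conditions are independent, because $G$ is simple. They are satisfied there by every traceless diagonal matrix. Hence, for each pair $u\ne v$, they have a solution
$$W^{uv}=E_{uu}-E_{vv}+O(\varepsilon),$$
where $E_{uu},E_{vv}$ are matrix units.

By (6), these solutions also annihilate $T_H(L')$. For each edge $u\to v$ of $H$ we get
$$0=(L'W^{uv})_{vu}=L'_{vu}+O(\varepsilon)\|L'\|.$$
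So all off-diagonal entries of $L'$ are $O(\varepsilon)\|L'\|$. Its diagonal is a constant $t$, and therefore $L'=t(I+O(\varepsilon))$. Since $\psi(L')=I+O(\varepsilon)$, we have $t^2=1+O(\varepsilon)$. Changing the sign of $L'$ if necessary, $L'=I+O(\varepsilon)$.

Put $\Delta=L'-L\neq0$. The identity $\Delta^\top L+L^\top\Delta+\Delta^\top\Delta=0$ gives
$$\Delta+\Delta^\top=O(\varepsilon)\|\Delta\|=O(\varepsilon^2).\tag{7}$$

*Step 3: $H=G$.* Let $u\to v$ be an edge of $G$, and put $\lambda=\varepsilon N_{vu}\ge\varepsilon$. By (7),
$$L'_{vu}+L'_{uv}=-\lambda+O(\varepsilon^2)\neq0.$$
Thus every pair adjacent in $G$ is adjacent in $H$. As $H$ has at most $m$ edges, it is an orientation of the skeleton of $G$.

Suppose $H$ contains $v\to u$ in place of $u\to v$. With $W=W^{uv}$,
$$0=(LW)_{vu}=W_{uv}-\lambda+O(\varepsilon^2),\qquad 0=(L'W)_{uv}=W_{uv}+\lambda+O(\varepsilon^2).$$
This gives $\lambda=O(\varepsilon^2)$, which is false. Hence $H=G$.

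*Step 4: contradiction.* Now $\Delta$ is supported on a simple graph, so $\|\Delta\|\le\|\Delta+\Delta^\top\|$. By (7), $\Delta=0$ for small $\varepsilon$, a contradiction. ∎

### 6.2 Part (b)

Here we use a multiplicative form of the trace argument.

**Lemma 10.** Let $Q$ be a real orthogonal matrix with $Q_{uv}Q_{vu}=0$ for all $u\neq v$. If all eigenvalues of $Q$ have nonnegative real part, then $Q=I$.

*Proof.* For $|z|=1$ we have $(1-z)^2=-z|1-z|^2$. Summing over the eigenvalues $z$ of $Q$,
$$0\le\sum_u(1-Q_{uu})^2=\operatorname{tr}\big((I-Q)^2\big)=-\sum_z|1-z|^2\operatorname{Re}z\le0.$$
So $Q$ has unit diagonal, and orthogonality gives $Q=I$. ∎

Scale so that $\omega=1$. It suffices to treat the competitors $L'=(\omega')^{-1/2}(I-\Lambda')$ lying in $\mathbb R^T$, for each of the finitely many tournaments $T$. By Lemma 1 and the inverse function theorem, $\psi$ maps a neighbourhood $\mathcal N$ of $I$ in $\mathbb R^T$ bianalytically onto a neighbourhood of $I$ in the symmetric matrices.

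A competitor has $\|L'\|_F=\|L\|_F$, and its eigenvalues have positive real part. As $\Lambda\to0$, every limit point of competitors is thus an orthogonal matrix satisfying the hypotheses of Lemma 10, and equals $I$. So on a small ball $\|\Lambda\|<\delta$, every competitor equals the analytic function
$$\Phi(\Lambda)=(\psi|_{\mathcal N})^{-1}\big(\psi(I-\Lambda)\big).$$

If $G\subseteq T$, then $\Phi(\Lambda)=L$ for small $\delta$, as required.

Otherwise, some edge $u\to v$ of $G$ appears as $v\to u$ in $T$. Take $\Lambda=\lambda E_{vu}$ with $\lambda\ne0$ small, and put $r=\sqrt{1+\lambda^2}$. Then $\Phi(\Lambda)$ agrees with $I$ except on the indices $(u,v)$, where it is
$$\begin{pmatrix}r&-\lambda/r\\0&1/r\end{pmatrix}.$$
So the analytic function $\Phi_{uu}-\Phi_{vv}$ is not identically zero, and it vanishes only on a null set. A competitor has constant diagonal, so none exists outside that set. ∎

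### 6.3 Sharpness

The exceptional sets in Theorem B are necessary. If $\Pi$ is the permutation matrix of a three-cycle, then $\lambda\Pi$ and $\lambda\Pi^\top$ give the same distribution, even for arbitrarily small $\lambda$.

Some restriction on the competitor is also necessary. On $V=\mathbb Z/7$, let $\Lambda'_{uv}=1$ if $v-u\in\{1,2,4\}$, and $0$ otherwise. This matrix is supported on a tournament. With $J$ the all-ones matrix, $\Lambda'+\Lambda'^\top=J-I$ and $\Lambda'^\top\Lambda'=2I+J$. Hence $\psi(I-\Lambda')=4I$, and $(\Lambda',4)$ gives the same distribution as the empty graph with $\omega=1$.
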